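\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Ran}{{\on{Ran}}}
\nc{\dr}{{\on{dR}}}
\nc{\IndCoh}{{\on{IndCoh}}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Vect}{\on{Vect}}
\nc{\Sym}{\on{Sym}}
\nc{\Der}{\on{Der}}
\nc{\Maps}{\on{Maps}}
\nc{\id}{\on{id}}
\nc{\Id}{\on{Id}}
\nc{\colim}{\operatorname*{colim}}
\nc{\sotimes}{\overset{!}{\otimes}}
\nc{\ux}{{\underline{x}}}
\nc{\CA}{\mathcal{A}}
\nc{\CF}{\mathcal{F}}
\nc{\CG}{\mathcal{G}}
\nc{\CH}{\mathcal{H}}
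\nc{\CJ}{\mathcal{J}}
\nc{\CK}{\mathcal{K}}
\nc{\CO}{\mathcal{O}}
\nc{\CS}{\mathcal{S}}
\nc{\CY}{\mathcal{Y}}
\nc{\CZ}{\mathcal{Z}}
\nc{\oS}{\overset{\circ}{\mathcal{S}}}
\nc{\fa}{\mathfrak{a}}
\nc{\fn}{\mathfrak{n}}
\nc{\bC}{\mathbf{C}}
\nc{\Hecke}{\widehat{\on{Hecke}}}

\begin{document}

\title{Infinitesimal Hecke modifications and the inertia group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rozenblyum proved that the monad of differential operators on a moduli space of flat sections over a proper connected scheme $X$ is the integral of the infinitesimal Hecke monads over the Ran space. We give a short proof of this theorem, including its relative and parameterized forms. On the diagonal the Hecke groupoid is a formal group. Its exponential map reduces the theorem to the vanishing of the Borel--Moore homology of the Ran space of a punctured $X$.
\end{abstract}

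\maketitle

\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$ and a proper connected $k$-scheme $X$. To a prestack $\CZ$ over $X_\dr$ one attaches its prestack $\CS(\CZ)$ of flat sections. The stacks of $G$-bundles and of $G$-local systems on $X$ both arise in this way.

\medskip

Rozenblyum \cite{Ro} proved that differential operators on $\CS(\CZ)$ are assembled from infinitesimal modifications of sections at finitely many points of $X$. This theorem underlies the derived Verlinde formula of \emph{loc.\ cit.} and one of the constructions of Kac--Moody localization in \cite{GLC2}. In this paper we give a short proof of it.

\ssec{The theorem and the idea of the proof}

\sssec{}
Put $Y=\CS(\CZ)$. As a finite subset $\ux\subset X$ varies, the flat sections over $X-\ux$ form a prestack over the Ran space. Let $W$ be its formal completion along the restriction map, so that we have
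$$r:Y\times\Ran\to W.$$
The monad $\CH^{\on{inf}}=r^!r_*$ is pull-push along the infinitesimal Hecke groupoid. The monad of differential operators is $\on{Diff}_Y=p^!p_*$, where $p:Y\to Y_\dr$ is the projection.

\begin{thm*}[{\cite[Theorem 4.3.6]{Ro}}]
If $\CZ$ is sectionally laft, the map of monads
$$\Gamma_{c,\Ran}(\CH^{\on{inf}})\to\on{Diff}_Y$$
on $\IndCoh(Y)$ is an isomorphism.
\end{thm*}

The finiteness hypothesis is recalled in Sect.~\ref{sss:sect laft}. We prove the most general form of the theorem, \cite[Theorem 4.7.3]{Ro}, which takes no extra work.

\sssec{}
Both sides are given by kernels on the formal neighborhood of the diagonal in $Y\times Y$. A map of such kernels can be tested on smooth affine schemes $S$ mapping to the diagonal. There the Hecke groupoid becomes a formal group over $S\times\Ran$, namely the group of infinitesimal automorphisms of the punctured section. Its distributions are $\Sym(\fa)$, where $\fa$ is the Lie algebra. So the main point is that $\fa^{\otimes n}$ integrates to zero for $n\geq1$.

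\medskip

For a $G$-bundle $P$ on a curve, the fiber of $\fa$ at $\ux$ is $\Gamma(X-\ux,\mathfrak{g}_P)$. In general, $\fa$ is obtained by applying a continuous functor to the D-module $\CJ$ on $X\times\Ran$ of functions with poles at $\ux$. Hence $\fa^{\otimes n}$ is obtained from the analogous D-module $\CJ_n$ on $X^n\times\Ran$, which does not involve $\CZ$. The integral of $\CJ_n$ lives in negative degrees and is a retract of its own tensor square. It is therefore zero.

\ssec{Relation to earlier work}

\sssec{}
The only earlier proof known to us is that of \cite{Ro}. It filters both monads by deformation to the normal cone. It then uses the monoidality of integration over the unital Ran space to pass from symmetric algebras to tangent complexes. These are computed using linear factorization sheaves \cite[Sects.~2.7--2.8]{Ro} and a finiteness theorem for families of D-modules over singular bases \cite[Sects.~A.3--A.4]{Ro}.

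\medskip

We use none of these tools, and we quote no lemma of \cite{Ro}. The unital Ran space appears only in Sect.~\ref{sss:monads}, where we match our statement with the original one.

\sssec{}
Several ideas are borrowed. The description of the deformations of punctured sections in Sect.~\ref{s:sections} is that of \cite[Sect.~3 and Appendix B]{Ro}. Our functor $\Phi_y$ is the integral transform whose kernel is called $\Theta(\CZ)$ there, and its construction uses the easy, smooth case of the finiteness theorem just mentioned. The vanishing for $n=1$ is in substance \cite[Theorem 5.2.7]{Ro}. Base change along the diagonal to an inertia group occurs, for a different purpose, in \cite[Sect.~4.9]{Ro}.

\medskip

Playing the union map of the Ran space against its diagonal is an idea of Beilinson and Drinfeld \cite[3.4.1]{BD}. Deducing a statement about Hecke equivariance from the contractibility of a group of rational maps is the strategy of Gaitsgory \cite{Contr}.

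\ssec{Organization of the paper}

Sect.~\ref{s:Ran} proves the vanishing on the Ran space. Sect.~\ref{s:sections} computes the tangent complex of $W$. Sect.~\ref{s:main} states the theorem in general and proves it.

\ssec{Background and conventions}

\sssec{}
We use the language of \cite{GR1,GR2}. A prestack is \emph{laft-def} if it is locally almost of finite type (laft) and admits deformation theory. A \emph{nil-isomorphism} is a map that is an isomorphism on reduced test schemes. For ind-coherent sheaves we write $f_*$ for $f_*^{\IndCoh}$ and $\Gamma$ for $\Gamma^{\IndCoh}$. We identify $\Dmod(V)=\IndCoh(V_\dr)$ with $\QCoh(V_\dr)$, so that $\omega$ corresponds to $\CO$ \cite[Proposition 2.4.4]{Crys}.

\medskip

The formal completion of $V'$ along $V\to V'$ is $V'\times_{V'_\dr}V_\dr$. On non-Noetherian rings $R$, which $\IndCoh$ does not see, we read $V_\dr(R)$ as the colimit of $V(H^0(R)/\fn)$ over nilpotent ideals $\fn$.

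\sssec{}
We use the following standard facts.

\begin{enumerate}
\item[(A)] If $f$ is a nil-isomorphism of laft-def prestacks, then $f^!$ has a left adjoint $f_*$, which satisfies base change and the projection formula \cite[Chapter 3]{GR2}.

\item[(B)] For laft $V$, the $!$-pullbacks to smooth affine schemes $S\to V$ are jointly conservative on $\IndCoh(V)$. Indeed, on a scheme an object vanishes if its $!$-restrictions to the reduced strata of a finite stratification do \cite[Chapter 4, Sect.~6.1]{GR1}.

\item[(C)] (The exponential map.) Let $\pi:\CA\to V$ be a formal group over a laft prestack, that is, a group object among inf-schematic nil-isomorphisms to $V$. Let $\fa$ be the restriction of $T(\CA/V)$ to the unit. Then $\pi_*\omega_\CA\simeq\Sym(\fa)$, and the counit $\pi_*\omega_\CA\to\omega_V$ is the augmentation \cite[Chapter 7, Corollary 3.2.2 and Sects.~1.4, 3.6]{GR2}.
\end{enumerate}

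\section{Vanishing on the Ran space}\label{s:Ran}

\ssec{Integration}

\sssec{}
An $S$-point of $\Ran$ is a non-empty finite subset of $\Maps(S,X_\dr)$. Equivalently, $\Ran=\colim_I X^I_\dr$, where $I$ runs over non-empty finite sets and surjections. The category $\Dmod(\Ran)$ is compactly generated, so for laft $V$ we have
$$\IndCoh(V\times\Ran)\simeq\IndCoh(V)\otimes\Dmod(\Ran).$$
Since $X$ is proper, pullback from the point has a left adjoint
$$\Gamma_{c,\Ran}(M)=\colim_I\,\Gamma_\dr(X^I,M|_{X^I}).$$
We write $\int$ for $\Id\otimes\Gamma_{c,\Ran}$. It commutes with every continuous functor applied to the first tensor factor.

\medskip

Let $\Delta:\Ran\to\Ran^2$ be the diagonal and $\cup:\Ran^2\to\Ran$ the union map. Note that $\cup\circ\Delta=\id$. We recall the contractibility of the Ran space with its proof \cite[3.4.1]{BD}, \cite[Sect.~6]{Contr}.

\begin{lem}[Beilinson--Drinfeld]\label{l:contr}
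The counit $\int\omega_\Ran\to k$ is an isomorphism.
\end{lem}

\begin{proof}
The complex $\int\omega_\Ran$ is connective, with $H_0=k$. Suppose that $m>0$ is minimal with $H_m\neq0$. By the K\"unneth formula, $H_m(\Ran^2)=H_m\oplus H_m$. Let $u$ be the endomorphism of $H_m$ induced by adding a fixed point of $X$. Then $u^2=u$, while $\cup\circ\Delta=\id$ gives $2u=\id$. This is a contradiction.
\end{proof}

\ssec{Functions with poles}

\sssec{}
Let $j$ be the open embedding into $X_\dr\times\Ran$ of the locus of pairs $(x,\ux)$ with $x$ disjoint from $\ux$. Set
$$\CJ=j_*\omega\in\Dmod(X)\otimes\Dmod(\Ran).$$
Let $\CJ_n\in\Dmod(X^n)\otimes\Dmod(\Ran)$ be the tensor product of the $n$ pullbacks of $\CJ$. It is the $*$-extension of $\omega$ from the locus where $x_1,\dots,x_n$ all avoid $\ux$. A point avoids a union exactly when it avoids both parts, so on $X^n_\dr\times\Ran^2$ we have
\begin{equation}\label{e:union}
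(\id\times\cup)^!\CJ_n\simeq\on{pr}_1^!\CJ_n\sotimes\on{pr}_2^!\CJ_n.
\end{equation}

\begin{prop}\label{p:vanish}
For $n\geq1$, the object $E=\int\CJ_n$ of $\Dmod(X^n)$ is zero.
\end{prop}

\begin{proof}
The integral of \eqref{e:union} over $\Ran^2$ is $E\sotimes E$. Thus $\Delta$ and $\cup$ induce maps
\begin{equation}\label{e:retract}
E\to E\sotimes E\to E
\end{equation}
whose composite is the identity.

\medskip

Let $P\in\Dmod(X^n)$ be the direct image of $\CJ_n|_{X^n\times X}$. By \eqref{e:union} and the K\"unneth formula, the direct image of $\CJ_n|_{X^n\times X^I}$ is $P^{\otimes I}$. So $E$ is a colimit of positive tensor powers of $P$.

\medskip

The complex $P$ is bounded and holonomic. Its $!$-fiber at $(x_1,\dots,x_n)$ is the Borel--Moore homology of $X-\{x_1,\dots,x_n\}$, that is, the cone of
$$C_*(\{x_1,\dots,x_n\})\to C_*(X).$$
Since $X$ is connected and $n\geq1$, this cone lies in cohomological degrees $\leq-1$.

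\medskip

Stratify $X^n$ by smooth subvarieties $\Sigma$ on which the cohomologies of $P$ are vector bundles with connection. Apply the pullback $\QCoh(X^n_\dr)\to\QCoh(\Sigma)$, which is continuous and monoidal. The computation of fibers shows that $P|_\Sigma$ lies in degrees $\leq-1$. Hence so does $E|_\Sigma$. By \eqref{e:retract}, if $E|_\Sigma$ lies in degrees $\leq-m$, then it lies in degrees $\leq-2m$. Therefore $E|_\Sigma=0$ for every stratum, and $E=0$.
\end{proof}

\begin{cor}\label{c:Sym}
Let $V$ be a laft prestack, let $\Phi:\Dmod(X)\to\IndCoh(V)$ be a continuous functor, and put $L=(\Phi\otimes\Id)(\CJ)$. Then the augmentation of $\Sym(L)$ induces an isomorphism $\int\Sym(L)\to\omega_V$.
\end{cor}

\begin{proof}
For $n\geq1$ we have $L^{\otimes n}\simeq(\Phi_n\otimes\Id)(\CJ_n)$, where $\Phi_n$ is the composite
$$\Dmod(X^n)\simeq\Dmod(X)^{\otimes n}\xrightarrow{\Phi^{\otimes n}}\IndCoh(V)^{\otimes n}\xrightarrow{\sotimes}\IndCoh(V).$$
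So $\int L^{\otimes n}\simeq\Phi_n(\int\CJ_n)=0$, and $\Sym^n(L)$ is a direct summand of $L^{\otimes n}$. The term $n=0$ is handled by Lemma~\ref{l:contr}.
\end{proof}

\section{Punctured flat sections}\label{s:sections}

\ssec{Derivations}

\sssec{}
Let $z:V\to\CZ$ be a map to a prestack that admits deformation theory. If $V$ is affine, the pro-cotangent space at $z$ is an exact functor
$$\Der_z:\QCoh(V)^-\to\Vect.$$
For connective $N$, the space underlying $\Der_z(N)$ is the space of extensions of $z$ to the split square-zero extension $V_N$. For an arbitrary prestack $V$ we set
$$\Der_z(N)=\lim_{a:S\to V}\Der_{za}(a^*N),$$
where $S$ runs over affine schemes. This has the same interpretation.

\begin{lem}\label{l:Der}
Let $g:V'\to V$ be schematic, quasi-compact and separated. If $N\in\QCoh(V')^-$ and $g_*N\in\QCoh(V)^-$, then naturally
$$\Der_{zg}(N)\simeq\Der_z(g_*N).$$
\end{lem}

\begin{proof}
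When $V$ and $V'$ are affine, this is part of the definition of deformation theory. In general, write $V$ as a colimit of affine schemes. Since $g_*$ commutes with base change, we may assume that $V$ is affine. Then
$$\Der_{zg}(N)\simeq\lim_{a:S\to V'}\Der_z((ga)_*a^*N).$$
As $\Der_z$ is exact, the terms satisfy Zariski descent in $S$. The limit is thus computed by the finite \v{C}ech diagram of an affine cover of $V'$, and equals $\Der_z(g_*N)$.
\end{proof}

\ssec{The prestack of formal punctured sections}

\sssec{}\label{sss:sect laft}
For $\CZ\to X_\dr$, an $S$-point of $\CS(\CZ)$ is a map $z:S\times X_\dr\to\CZ$ over $X_\dr$. Following \cite[Sect.~3.1.3]{Ro}, we call $\CZ$ \emph{sectionally laft} if it admits deformation theory and:
\begin{enumerate}
\item[(i)] $\CS(\CZ)$ is laft;
\item[(ii)] for each such $z$ with $S$ affine and almost of finite type, $\Der_z$ commutes with uniformly bounded filtered colimits, and $\Der_z(N)\simeq\lim_n\Der_z(\tau^{\geq-n}N)$.
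\end{enumerate}
We assume this from now on.

\medskip

The category $\QCoh(S\times X_\dr)\simeq\QCoh(S)\otimes\Dmod(X)$ consists of $\Gamma(S,\CO)$-modules in $\Dmod(X)$. The t-structure of $\QCoh(X_\dr)$ and the usual one on $\Dmod(X)$ differ by a bounded amount \cite[Proposition 4.4.4]{Crys}. So boundedness in (ii) can be read on the underlying complexes of D-modules, and we use the usual t-structure.

\sssec{}
A point $\ux:S\to\Ran$ defines an open embedding $j:U_\ux\to S\times X_\dr$. The pullback of $\CJ$ to $S\times X_\dr$ is $\CJ_\ux=j_*\CO$. The functor
\begin{equation}\label{e:poles}
\QCoh(S)\to\QCoh(S\times X_\dr),\qquad M\mapsto M\otimes\CJ_\ux\simeq j_*j^*(M\boxtimes\CO)
\end{equation}
is continuous. It has bounded amplitude: after $X$ is locally embedded in a smooth variety, $j_*j^*$ is computed by a finite \v{C}ech complex.

\medskip

Let $\oS(\CZ)$ be the prestack whose $S$-points are pairs consisting of $\ux$ and a section of $\CZ$ over $U_\ux$. Let $W(\CZ)$ be its formal completion along the restriction map from $\CS(\CZ)\times\Ran$, and let
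$$r:\CS(\CZ)\times\Ran\to W(\CZ)$$
be the resulting nil-isomorphism.

\begin{lem}\label{l:W}\hfill
\begin{enumerate}
\item[(a)] The prestacks $\CS(\CZ)$ and $W(\CZ)$ admit deformation theory.
\item[(b)] Let $y:S\to\CS(\CZ)$ correspond to a section $z$, and let $(f,\ux):S'\to S\times\Ran$ be a map, with $S$ and $S'$ affine. Put $v=r\circ(yf,\ux)$. Then, naturally in all the data,
$$\Der_v(M)\simeq\Der_z\bigl((f\times\id)_*(M\otimes\CJ_\ux)\bigr),\qquad M\in\QCoh(S')^-.$$
\item[(c)] The prestack $W(\CZ)$ is laft.
\end{enumerate}
\end{lem}

\begin{proof}
(a) De Rham prestacks, including $\Ran$, have trivial deformation theory. So we may ignore the completion and fix $\ux:S\to\Ran$. On affine schemes $S'$ over $S$, punctured sections are the limit, over affine $S_1\to U_\ux$, of the functors
$$S'\mapsto\Maps_{/X_\dr}(S_1\times_SS',\CZ).$$
Base change along $S_1\to S$ preserves square-zero extensions and push-outs along them. It takes the Postnikov tower of $S'$ to a tower that stabilizes in each degree. These functors, and hence their limit, therefore inherit deformation theory from $\CZ$. The same applies to $\CS(\CZ)$.

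\medskip

(b) Let $g:U_\ux\to S\times X_\dr$ be $(f\times\id)\circ j$. For connective $M$, an extension of $v$ to $S'_M$ is an extension of $zg$ to $U_\ux\times_{S'}S'_M$. The latter is the split square-zero extension of $U_\ux$ by the pullback of $M$. Now apply Lemma~\ref{l:Der} to $g$.

\medskip

(c) This is the usual induction on square-zero extensions, cf.\ \cite[Chapter 1, Sect.~9]{GR2}. The space $W(\CZ)(R)$ is the colimit, over nilpotent ideals $\fn\subset H^0(R)$, of the spaces of the following data: a point of $\CS(\CZ)\times\Ran$ over $H^0(R)/\fn$, and a lift to $R$ of its image in $\oS(\CZ)$. It suffices to show that these spaces commute with filtered colimits of pairs $(R,\fn)$ with $R$ in degrees $[-d,0]$ and $\fn^e=0$, for fixed $d$ and $e$.

The first datum does so by (i). It factors through an affine scheme $S$ of finite type, which gives a point $v:S\to W(\CZ)$. The Postnikov and $\fn$-adic filtrations factor $R\to H^0(R)/\fn$ functorially into a fixed number of square-zero extensions, by $H^0(R)/\fn$-modules in degrees $[-d,0]$. At each stage, the obstructions and the lifts are given by $\Der_v$ of these modules. By (b), (ii) and the properties of \eqref{e:poles}, the functor $\Der_v$ commutes with uniformly bounded filtered colimits.
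\end{proof}

\ssec{The tangent complex}

\sssec{}\label{sss:tangent}
On a scheme almost of finite type we view bounded quasi-coherent complexes as ind-coherent sheaves, and on a smooth scheme we identify $\QCoh$ with $\IndCoh$. In both cases we use the functor $\Psi:\IndCoh\to\QCoh$, which commutes with direct images and with the action of $\QCoh$ \cite[Chapter 4]{GR1}.

\medskip

The tangent complex of a laft-def prestack $V$ is the Serre dual of its pro-cotangent complex \cite[Chapter 1, Sect.~4.4]{GR2}. That is, it is characterized by isomorphisms
$$\Der_v(M)\simeq\Gamma(S',M\sotimes v^!T(V))$$
for $v:S'\to V$ with $S'$ affine almost of finite type and $M$ bounded. These are natural in $M$ and compatible with direct images along maps $S''\to S'$.

\begin{prop}\label{p:tangent}
Let $y:S\to\CS(\CZ)$ be a map from a smooth affine scheme. There are a continuous functor $\Phi_y:\Dmod(X)\to\IndCoh(S)$ and an isomorphism
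$$(y\times\id)^!\,r^!\,T(W(\CZ))\simeq(\Phi_y\otimes\Id)(\CJ)$$
in $\IndCoh(S\times\Ran)$. Both are functorial in the pair $(\CZ,y)$.
\end{prop}

\begin{proof}
Let $z$ be the section corresponding to $y$. The category $\bC=\QCoh(S)\otimes\Dmod(X)$ is compactly generated by the objects $\CO_S\boxtimes N$, with $N$ a coherent D-module. In particular, its compact objects are bounded. Let $F:\bC\to\Vect$ be the continuous functor that agrees with $\Der_z$ on compact objects. Being a left Kan extension, it maps to $\Der_z$ on $\bC^-$.

\medskip

We claim that this map is an isomorphism on bounded objects. It is enough to treat the heart. An object of the heart is the filtered union of its finitely generated subobjects, meaning quotients of some $\CO_S\boxtimes N$. By (ii), it suffices to show that these are compact in $\bC$. This is local on $X$, so by Kashiwara's lemma we may take $X$ smooth and affine. Then $\bC$ is the derived category of the ring $\Gamma(S,\CO)\otimes\Gamma(X,\mathcal{D}_X)$. This ring is Noetherian of finite global dimension, because $S$ is smooth. So finitely generated modules are compact, and the claim follows.

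\medskip

By the Serre self-duality of $\IndCoh(S)$, there is a continuous functor $\Phi_y$ with
$$F(M\boxtimes N)\simeq\Gamma(S,M\sotimes\Phi_y(N)).$$
Let $(f,\ux):S'\to S\times\Ran$ be a map from an affine scheme almost of finite type, and let $M\in\QCoh(S')$ be bounded. For $\CK\in\Dmod(X)\otimes\Dmod(\Ran)$, with pullback $\CK_\ux$ to $S'\times X_\dr$, we have
\begin{equation}\label{e:kernel}
F\bigl((f\times\id)_*(M\otimes\CK_\ux)\bigr)\simeq
\Gamma\bigl(S',M\sotimes(f,\ux)^!(\Phi_y\otimes\Id)(\CK)\bigr).
\end{equation}
Indeed, both sides are continuous in $\CK$, so it suffices to identify them naturally for $\CK=N\boxtimes N'$. In that case \eqref{e:kernel} is the projection formula
$$\Gamma\bigl(S,f_*(M\sotimes\ux^!N')\sotimes\Phi_y(N)\bigr)\simeq
\Gamma\bigl(S',M\sotimes\ux^!N'\sotimes f^!\Phi_y(N)\bigr).$$

Now take $\CK=\CJ$. The argument of $F$ in \eqref{e:kernel} is bounded, so we may replace $F$ by $\Der_z$. By Lemma~\ref{l:W}(b), the left-hand side is $\Der_v(M)$ for $v=r\circ(yf,\ux)$. These identifications are natural in $M$ and $(\CZ,y)$, and compatible with direct images in $S'$. The proposition follows from Sect.~\ref{sss:tangent}.
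\end{proof}

\section{The main theorem}\label{s:main}

\ssec{The statement}

\sssec{}
Let $\CZ_1\to\CZ_2$ be a map of sectionally laft prestacks over $X_\dr$. Write $Y_i=\CS(\CZ_i)$ and $W_i=W(\CZ_i)$. Let $\CY$ be a laft-def prestack with a map to $Y_1$.

\medskip

Let $B$ be the formal completion of $Y_2$ along $\CY$, and let $p:\CY\to B$ be the canonical map. Let $W$ be the formal completion of $W_1\times_{W_2}(Y_2\times\Ran)$ along $\CY\times\Ran$. We obtain nil-isomorphisms of laft-def prestacks
$$\CY\times\Ran\xrightarrow{\ r\ }W\xrightarrow{\ q\ }B\times\Ran,\qquad qr=p\times\id.$$
The unit of the adjunction $(q_*,q^!)$ gives a map $r^!r_*\to(p\times\id)^!(p\times\id)_*$. By adjunction, it gives a natural map
\begin{equation}\label{e:main}
\int r^!r_*(\CF\boxtimes\omega_\Ran)\to p^!p_*\CF,\qquad\CF\in\IndCoh(\CY).
\end{equation}

\begin{thm}\label{t:main}
The map \eqref{e:main} is an isomorphism.
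\end{thm}

\sssec{}\label{sss:monads}
In \cite{Ro} the source of \eqref{e:main} is made into a monad by carrying out the same construction over the unital Ran space $\Ran^{\on{untl}}$, where the empty set is allowed and inclusions of subsets are morphisms. This does not change the underlying functor. Indeed, for connected $X$ the inclusion $\Ran\to\Ran^{\on{untl}}$ is universally homologically cofinal \cite[Theorem 4.6.2]{AB}. So the integral of a family of sheaves over $\Ran^{\on{untl}}$ equals the integral of its restriction to $\Ran$.

\medskip

A map of monads is invertible as soon as the underlying natural transformation is. Thus Theorem~\ref{t:main} is \cite[Theorem 4.7.3]{Ro}. The case $\CY=Y_1$ is \cite[Theorem 4.6.6]{Ro}. If moreover $\CZ_2=X_\dr$, then $B=(Y_1)_\dr$ and $W=W_1$, and we obtain the theorem stated in the Introduction.

\ssec{Proof of Theorem~\ref{t:main}}

\sssec{Passing to groupoids}
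Consider
$$\CG=\CY\times_B\CY\qquad\text{and}\qquad\Hecke=(\CY\times\Ran)\times_W(\CY\times\Ran).$$
Let $s,t:\CG\to\CY$ be the projections, and let $h:\Hecke\to\CG\times\Ran$ be the natural nil-isomorphism. By base change,
$$p^!p_*\CF\simeq t_*s^!\CF,\qquad
r^!r_*(\CF\boxtimes\omega_\Ran)\simeq(t\times\id)_*h_*h^!(s^!\CF\boxtimes\omega_\Ran).$$
Under these identifications, \eqref{e:main} is obtained by applying $t_*$ to the map
\begin{equation}\label{e:counit}
\int h_*h^!(K\boxtimes\omega_\Ran)\to K
\end{equation}
induced by the counit of $(h_*,h^!)$, for $K=s^!\CF$. We show that \eqref{e:counit} is an isomorphism for every $K\in\IndCoh(\CG)$.

\sssec{Restricting to the diagonal}
By (B), it suffices to check this after pullback along a map $g:S\to\CG$ from a smooth affine scheme. Since $S$ is reduced and $p$ is a nil-isomorphism, $g$ is the composite of a map $y:S\to\CY$ with the diagonal $\CY\to\CG$. Put
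$$w=r\circ(y\times\id):S\times\Ran\to W.$$

The map $h$ is a base change of the diagonal $W\to W\times_{B\times\Ran}W$. Hence its base change along $g\times\id$ is the formal group
$$\pi:\CA\to S\times\Ran$$
of automorphisms of the point $w$ over $B\times\Ran$. Its Lie algebra is
$$\fa=w^!\,T(W/B\times\Ran)[-1].$$
By base change and the projection formula, the pullback of \eqref{e:counit} along $g$ is the tensor product of $g^!K$ with the counit
\begin{equation}\label{e:group}
\int\pi_*\omega_\CA\to\omega_S.
\end{equation}

\sssec{End of the proof}
Formal completion does not change tangent complexes. So $T(W/B\times\Ran)$ is the pullback of $T(W_1/W_2)$. Let $y_i:S\to Y_i$ be the maps induced by $y$. By Proposition~\ref{p:tangent},
$$\fa\simeq(\Phi\otimes\Id)(\CJ),\qquad\Phi=\on{Fib}(\Phi_{y_1}\to\Phi_{y_2})[-1].$$
By (C), the map \eqref{e:group} is the map $\int\Sym(\fa)\to\omega_S$ induced by the augmentation. It is an isomorphism by Corollary~\ref{c:Sym}. \qed

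\begin{rem}
The map \eqref{e:counit} is the counit of the adjunction between $\int h_*$ and pullback along $\Hecke\to\CG$. So the proof also shows that this pullback $\IndCoh(\CG)\to\IndCoh(\Hecke)$ is fully faithful.
\end{rem}

\begin{thebibliography}{GLC2}

\bibitem[AB]{AB} D.~Gaitsgory, \emph{The Atiyah--Bott formula for the cohomology of the moduli space of bundles on a curve}, arXiv:1505.02331.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[Contr]{Contr} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. 191 (2013), 91--196.

\bibitem[Crys]{Crys} D.~Gaitsgory and N.~Rozenblyum, \emph{Crystals and D-modules}, Pure Appl. Math. Q. 10 (2014), 57--154.

\bibitem[GLC2]{GLC2} D.~Arinkin, D.~Beraldo, L.~Chen, J.~F{\ae}rgeman, D.~Gaitsgory, K.~Lin, S.~Raskin and N.~Rozenblyum, \emph{Proof of the geometric Langlands conjecture II: Kac--Moody localization and the FLE}, arXiv:2405.03648.

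\bibitem[GR1]{GR1} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry. Vol.~I: Correspondences and duality}, Mathematical Surveys and Monographs 221, AMS, 2017.

\bibitem[GR2]{GR2} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry. Vol.~II: Deformations, Lie theory and formal geometry}, Mathematical Surveys and Monographs 221, AMS, 2017.

\bibitem[Ro]{Ro} N.~Rozenblyum, \emph{Connections on moduli spaces and infinitesimal Hecke modifications}, with an appendix by D.~Gaitsgory, arXiv:2108.07745.

\end{thebibliography}

\end{document}
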